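\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\G{\mathcal{G}}
\newcommand\E{\mathbb{E}}
\newcommand\1{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\pphi{\varphi}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Short proofs for Gabor unconditional bases and frames]
{Short proofs for Gabor unconditional bases and frames in $L^p(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lev and Tselishchev showed that for $p>2$ no Gabor system is an
unconditional basis of $L^p(\R)$, and that a countable set of
time--frequency shifts admits an unconditional Gabor Schauder frame
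exactly when its time shifts are unbounded. We give short,
self-contained proofs of these results. The necessity of unbounded time
shifts, previously obtained by Littlewood--Paley theory, follows from
the inequalities of Minkowski and H\"older and a change of variable.
The argument for bases also covers the range $1<p<2$, where the
question was left open.
\end{abstract}

\maketitle

% =======================================

\section{Introduction}

\subsection{}
A function $g \in L^p(\R)$, called the \emph{window}, and a countable
set $\Lambda \subset \R\times\R$ determine the \emph{Gabor system}
\[
\G(g;\Lambda)=\{ g(x-t)e^{2\pi i s x} : (t,s)\in\Lambda\}.
\]
Such systems supply many orthonormal bases and frames of $L^2(\R)$, see
\cite{Gro01}. We are concerned with unconditionally convergent Gabor
expansions in the other $L^p$ spaces.

Vectors $u_n$ in a Banach space $X$, together with functionals
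$u_n^*\in X^*$, form an \emph{unconditional Schauder frame} if
\[
x=\sum_n u_n^*(x)\,u_n, \quad x \in X,
\]
with unconditional convergence. If moreover $u_n^*(u_m)=\delta_{nm}$,
then $\{u_n\}$ is an \emph{unconditional basis}. We say that
$\G(g;\Lambda)$ forms an unconditional Schauder frame if it does so
with some choice of functionals.

\subsection{}
Systems of pure translates were studied first. They are never
unconditional bases of $L^p(\R)$ \cite{OZ92}, \cite{OSSZ11},
\cite{FOSZ14}, although for $p\ge2$ they can be Schauder bases
\cite{FLT26}. Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ14}
constructed unconditional Schauder frames of translates for $p>2$, and
Lev and Tselishchev \cite{LT25} ruled them out for $p\le2$.

In \cite{LT26a}, Lev and Tselishchev settled both questions for general
Gabor systems when $p>2$. Our purpose is to give simpler proofs of this
solution, that is, of Theorems 2.1 and 2.2 of their paper.

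% =======================================

\section{Results}

\subsection{}
The first theorem is about bases.

\begin{thm}\label{thm:bases}
Let $1<p<\infty$, $p\ne2$. No Gabor system $\G(g;\Lambda)$ is an
unconditional basis of $L^p(\R)$.
\end{thm}

For $p>2$ this is \cite[Theorem 2.1]{LT26a}. For $1<p<2$ it was proved
there only when the time shifts lie in a uniformly discrete set, and
the general case was posed as an open problem.

As in \cite{LT26a}, we show that a Gabor basis would embed an $L^p$
space into an $\ell^p$-sum of Hilbert spaces. There this takes five
steps, involving type and cotype, estimates for narrow strips of
$\Lambda$, and a selection of signs. Here a single inequality is
applied twice, to the basis and to its dual system.

\subsection{}
The second theorem, which is \cite[Theorem 2.2]{LT26a}, is about frames.

\begin{thm}\label{thm:frames}
Let $\Lambda\subset\R\times\R$ be a countable set.

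\textup{(i)} If $2<p<\infty$ and the set
$\{t : (t,s)\in\Lambda\}$ is unbounded, then $\G(g;\Lambda)$ forms an
unconditional Schauder frame in $L^p(\R)$ for some $g\in L^p(\R)$.

\textup{(ii)} If $2\le p<\infty$ and $\Lambda\subset[-a,a]\times\R$ for
some $a>0$, then $\G(g;\Lambda)$ does not form an unconditional
Schauder frame in $L^p(\R)$ for any $g\in L^p(\R)$.
\end{thm}

Part (i) is the construction of \cite[Theorem 3.2]{FOSZ14}, adapted to
modulations in \cite{LT26a}. We give it in full, and only the
bookkeeping is different.

The main simplification is in part (ii). The proof in \cite{LT26a}
derives a mixed-norm bound for the frame coefficients. It then shows
that a convolution operator is compact, using finite rank approximation
and Rubio de Francia's inequality \cite{Rub85}. We also test the
expansion against the shifts of a fixed function $\pphi$, but need none
of these steps. We take $\pphi$ to be a cut-off of $g$ itself, and let
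$g$ and $\pphi$ exchange their roles as window and test function. This
bounds the norm of $\pphi$ by the norm of $g$ on an arbitrarily distant
interval of fixed length, which is absurd.

\subsection{}
Section \ref{sec:prelim} contains the background, and Sections
\ref{sec:bases} and \ref{sec:frames} contain the proofs of the two
theorems. No result of \cite{LT26a} is used. We do not treat the other
topics of that paper, such as its Balian--Low type theorem or frames
for $1<p<2$.

% =======================================

\section{Preliminaries}
\label{sec:prelim}

\subsection{}
\emph{Notation}.
We write $(\tau_t f)(x)=f(x-t)$, $e_s(x)=e^{2\pi i s x}$ and
$\ip{f}{h}=\int_\R f\,\overline{h}$. Throughout, $1<p<\infty$ and
$q=p/(p-1)$, and functionals on $L^p(\R)$ are written as
$f\mapsto\ip{f}{v}$ with $v\in L^q(\R)$. The symbols $\lesssim$ and
$\asymp$ denote one-sided and two-sided inequalities up to positive
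constant factors.

\subsection{}
Let $\{(u_n,v_n)\}$ be an unconditional Schauder frame in $L^p(\R)$. By
the uniform boundedness principle there is $K\ge1$ such that
\begin{equation}\label{eq:K}
\Big\|\sum_{n\le N}\theta_n\ip{f}{v_n}u_n\Big\|_p\le K\|f\|_p,
\quad f\in L^p(\R),
\end{equation}
for all $N$ and all scalars $|\theta_n|\le1$. Passing to adjoint
operators, we also have
\begin{equation}\label{eq:Kdual}
\Big\|\sum_{n\le N}\theta_n\ip{h}{u_n}v_n\Big\|_q\le K\|h\|_q,
\quad h\in L^q(\R).
\end{equation}

\subsection{}
We use two textbook results, see \cite[Sections 6.1 and 6.2]{AK16}. The
first is Khintchine's inequality: for independent uniform signs
$\eps_n$ and finitely many scalars $z_n$,
\[
\Big(\sum_n|z_n|^2\Big)^{r/2}\lesssim
\E\Big|\sum_n\eps_nz_n\Big|^r, \quad 1\le r<\infty.
\]
The second is that the Haar system is an unconditional basis of
$L^p[0,1]$. Hence its copies on the intervals $[m,m+1]$, $m\in\Z$,
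together form an unconditional basis $\{H_k\}$ of $L^p(\R)$. If we
normalize $\|H_k\|_p=1$, then the biorthogonal functions satisfy
$\|H_k^*\|_q=1$.

\subsection{}
Given a partition of $\N$ into sets $B_k$, $k\in\Z$ (some possibly
empty), let $Y_r$ be the space of sequences $b=(b_n)$ with finite norm
\[
\|b\|_{r,2}=\Big(\sum_{k\in\Z}\Big(\sum_{n\in B_k}|b_n|^2\Big)^{r/2}\Big)^{1/r}.
\]
The next fact is classical, see \cite[Example 8.2]{LP68}. For
completeness we include a proof. It combines a choice of signs familiar
from the theory of narrow operators \cite{PR13} with Delpech's argument
for Pitt's theorem \cite{Del09}.

\begin{lem}\label{lem:noembed}
If $1<r<2$, there is no linear map $T:L^r(\R)\to Y_r$ with
$\|Tf\|_{r,2}\asymp\|f\|_r$.
\end{lem}

\begin{proof}
Suppose that $T$ exists, scaled so that $\|Tf\|_{r,2}\ge\|f\|_r$.
Divide $[0,1]$ into $N$ equal intervals $I_j$. By the parallelogram
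law, and since $\|b\|_{\ell^2}\le\|b\|_{r,2}$, there are signs such
that $f_N=\sum_j\pm\1_{I_j}$ satisfies
\[
\|Tf_N\|_{\ell^2}^2\le\sum_{j=1}^N\|T\1_{I_j}\|_{\ell^2}^2
\le\|T\|^2N^{1-2/r}\to0.
\]
Thus $Tf_N$ tends to zero on each block $B_k$, while
$\|Tf_N\|_{r,2}\ge1$. For $b\in Y_r$ and $\eps>0$ it follows that
\begin{equation}\label{eq:disjoint}
\liminf_{N\to\infty}\|b\pm\eps Tf_N\|_{r,2}^r\ge\|b\|_{r,2}^r+\eps^r.
\end{equation}
Indeed, this is clear if $b$ vanishes outside finitely many blocks, and
such $b$ are dense.

Let $M\le\|T\|$ be the norm of $T$ as an operator from $L^2[0,1]$ to
$Y_r$, and let $f$ be a unit vector in $L^2[0,1]$. For each $N$, one of
the two signs gives $\|f\pm\eps f_N\|_2^2\le1+\eps^2$. So
\eqref{eq:disjoint} with $b=Tf$ yields
\[
\|Tf\|_{r,2}^r+\eps^r\le M^r(1+\eps^2)^{r/2}\le M^r(1+\eps^2).
\]
Taking the supremum over $f$ we get $\eps^r\le M^r\eps^2$, which fails
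for small $\eps$.
\end{proof}

% =======================================

\section{The case $p\ne2$: Unconditional Gabor bases}
\label{sec:bases}

In this section we prove Theorem \ref{thm:bases}. Enumerate $\Lambda$
as $\{(t_n,s_n)\}$, and define the spaces $Y_r$ by means of the blocks
\[
B_k=\{n: k\le t_n<k+1\},\quad k\in\Z.
\]

\subsection{The estimate on the coefficients}
The following lemma is a relative of
\cite[Section 3, Lemma 2]{JO74}. Its hypothesis is a lower bound in
$L^1$, which allows it to handle whole blocks and all exponents at
once.

\begin{lem}\label{lem:lower}
Let $1<r<\infty$ and $w_n\in L^r(\R)$. Assume that for some $R,c>0$,
\begin{equation}\label{eq:loc}
\int_{|x-t_n|\le R}|w_n(x)|\,dx\ge c \quad\text{for all } n.
\end{equation}
Then $\|b\|_{r,2}^r\lesssim\E\|\sum_n\eps_nb_nw_n\|_r^r$ for all
finitely supported sequences $b$.
\end{lem}

\begin{proof}
Put $\Phi=(\sum_n|b_nw_n|^2)^{1/2}$ and $J_k=[k-R,k+R+1]$. By
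\eqref{eq:loc} and the inequalities of Minkowski and H\"older,
\[
c\,\Big(\sum_{n\in B_k}|b_n|^2\Big)^{1/2}
\le\Big(\sum_{n\in B_k}\Big(\int_{J_k}|b_nw_n|\Big)^2\Big)^{1/2}
\le\int_{J_k}\Phi\lesssim\Big(\int_{J_k}\Phi^r\Big)^{1/r}.
\]
The intervals $J_k$ have bounded overlap, so summing the $r$-th powers
gives $\|b\|_{r,2}^r\lesssim\int_\R\Phi^r$. Now apply Khintchine's
inequality at each point.
\end{proof}

\subsection{Localization}
Suppose that $u_n=e_{s_n}\tau_{t_n}g$ is an unconditional basis of
$L^p(\R)$, with biorthogonal functions $v_n$. We may assume that
$\|g\|_p=1$, and then $\|v_n\|_q\le K$ by \eqref{eq:K}.

We claim that both $\{u_n\}$ and $\{v_n\}$ satisfy \eqref{eq:loc}. (The
idea of localizing the dual system comes from the proof of
\cite[Theorem 2.1]{FOSZ14}.) Let
$E=\{x:|x|\le R,\ |g(x)|\le R\}$, with $R$ so large that
$\|g\|_{L^p(\R\setminus E)}\le1/(2K)$. Then
$\int_{t_n+E}|u_n|=\int_E|g|>0$, and by H\"older's inequality
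\[
1=\ip{u_n}{v_n}\le R\int_{t_n+E}|v_n|
+\|g\|_{L^p(\R\setminus E)}\|v_n\|_q
\le R\int_{t_n+E}|v_n|+\frac12.
\]
This proves the claim.

\subsection{The contradiction}
Define $Vf=(\ip{f}{v_n})_n$ and $Uh=(\ip{h}{u_n})_n$. Apply Lemma
\ref{lem:lower} to $\{u_n\}$ in $L^p(\R)$ and to $\{v_n\}$ in
$L^q(\R)$, taking for $b$ the truncations of $Vf$ and $Uh$
respectively. In view of \eqref{eq:K} and \eqref{eq:Kdual} we obtain
\begin{equation}\label{eq:UV}
\|Vf\|_{p,2}\lesssim\|f\|_p,\qquad \|Uh\|_{q,2}\lesssim\|h\|_q.
\end{equation}
On the other hand, the expansion of $f$ gives
\[
|\ip{f}{h}|=\Big|\sum_n\ip{f}{v_n}\ip{u_n}{h}\Big|
\le\|Vf\|_{p,2}\,\|Uh\|_{q,2}.
\]
Taking the supremum over unit vectors $h$, or over unit vectors $f$, we
see that each inequality in \eqref{eq:UV} implies the reverse of the
other. Hence $V:L^p(\R)\to Y_p$ and $U:L^q(\R)\to Y_q$ are both
isomorphic embeddings. One of the exponents $p,q$ is less than $2$, and
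this contradicts Lemma \ref{lem:noembed}.
\qed

\medskip

\emph{Remark}. Suppose only that $\{u_n\}$ is an unconditional basis of
a complemented subspace of $L^p(\R)$. Let $v_n$ represent the
coefficient functionals composed with a bounded projection onto this
subspace. Then \eqref{eq:K} and \eqref{eq:Kdual} still hold, and hence
so does \eqref{eq:UV}. For a finite sum $f=\sum_n b_nu_n$ we have
$Vf=b$ and $|\ip{f}{h}|\le\|b\|_{p,2}\|Uh\|_{q,2}$, so
$\|f\|_p\asymp\|b\|_{p,2}$. The unit intervals defining the blocks may
be replaced by intervals of any fixed length. This recovers the more
general \cite[Theorem 6.1]{LT26a} and extends it to all $1<p<\infty$.

% =======================================

\section{The case $p\ge2$: Unconditional Gabor frames}
\label{sec:frames}

\subsection{Proof of part (i) of Theorem \ref{thm:frames}}
Since $p>2$, there are positive integers $N_k$ with
$\sigma=\sum_kN_k^{1-p/2}<1$. List the Haar functions as
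$h_1,h_2,\dots$, repeating $H_k$ exactly $N_k$ times in succession.
When $h_j=H_k$, put $h_j^*=H_k^*$ and $\alpha_j=N_k^{-1/2}$. Then
$\sum_j\alpha_j^p=\sigma$, and
\begin{equation}\label{eq:haar}
f=\sum_j\alpha_j^2\ip{f}{h_j^*}h_j,\quad f\in L^p(\R).
\end{equation}
The convergence is unconditional, because every finite subsum with
large indices is a tail of the Haar expansion of $f$ with multipliers
in $[0,1]$.

Let $I_j$ be an open unit interval outside which $h_j=0$ a.e. We choose
points $(t_j,s_j)\in\Lambda$ so that each of the three families of
intervals
\[
\{I_i-t_i\}_i,\qquad \{(0,1)+t_j\}_j,\qquad \{I_i-t_i+t_j\}_{i\ne j}
\]
is pairwise disjoint. This is done by induction, taking $|t_n|$ large.
For the first two families this is clear. The third gains at step $n$
the two groups $\{I_i-t_i\}_{i<n}+t_n$ and $\{I_n+t_j\}_{j<n}-t_n$.
Each group is disjoint by the induction hypothesis, and for large
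$|t_n|$ the groups are far from each other and from all the earlier
intervals.

Let $\pi_j$ be the isometry $f\mapsto e_{s_j}\tau_{t_j}f$, and define
\[
g=\sum_i\alpha_i\,\pi_i^{-1}h_i.
\]
The summands have disjoint supports, so $\|g\|_p^p=\sigma$. Moreover,
$\pi_jg=\alpha_jh_j+\rho_j$, where $\|\rho_j\|_p^p\le\sigma$ and
$\rho_j$ vanishes outside $\bigcup_{i\ne j}(I_i-t_i+t_j)$. In
particular the functions $\rho_j$ have disjoint supports. By
\eqref{eq:haar},
\[
Sf:=\sum_j\alpha_j\ip{f}{h_j^*}\,\pi_jg
=f+\sum_j\alpha_j\ip{f}{h_j^*}\,\rho_j.
\]
The last series has disjointly supported terms, and the $p$-th powers
of their norms sum to at most $\sigma^2\|f\|_p^p$. So both series
converge unconditionally, and $\|S-\mathrm{Id}\|\le\sigma^{2/p}<1$.
Thus $S$ is invertible, and
\[
f=\sum_j\alpha_j\ip{S^{-1}f}{h_j^*}\,e_{s_j}\tau_{t_j}g
\]
unconditionally for every $f\in L^p(\R)$. To the remaining points of
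$\Lambda$ we assign the zero functional.
\qed

\subsection{Proof of part (ii) of Theorem \ref{thm:frames}}
Let $p\ge2$, and suppose that the functions $u_n=e_{s_n}\tau_{t_n}g$,
$|t_n|\le a$, form an unconditional Schauder frame in $L^p(\R)$ with
functionals $v_n$. Fix $f\in L^p(\R)$ and write $c_n=\ip{f}{v_n}$.

\subsubsection{Step 1: Cutting off the window}
The triangle function $\psi(x)=\max\{1-|x|/R,\,0\}$ is an average of
exponentials, namely
\[
\psi(x)=\int_\R e_\xi(x)\,d\mu(\xi),
\]
where $\mu$ is the probability measure whose density is the Fej\'er
kernel $\sin^2(\pi R\xi)/(\pi^2R\xi^2)$. Fix $R$ so large that
$\pphi=\psi g$ is not the zero function. As $\pphi$ is supported on
$[-R,R]$ and $q\le p$, we have $\pphi\in L^q(\R)$.

If $|b_n|\le|c_n|$ for all $n$, then
\[
\sum_{n\le N}b_n\,e_{s_n}\tau_{t_n}\pphi
=\int_\R e_\xi\cdot\Big(\sum_{n\le N}b_ne^{-2\pi i\xi t_n}u_n\Big)\,d\mu(\xi).
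\]
Therefore, by Minkowski's inequality and \eqref{eq:K},
\begin{equation}\label{eq:window}
\Big\|\sum_{n\le N}b_n\,e_{s_n}\tau_{t_n}\pphi\Big\|_p\le K\|f\|_p.
\end{equation}

\subsubsection{Step 2: Exchanging the window and the test function}
For $y\in\R$ put $g_y(x)=g(y-x)$ and $\pphi_y(x)=\pphi(y-x)$. The
substitution $x\mapsto y+t-x$ shows that
\begin{equation}\label{eq:swap}
\ip{e_s\tau_tg}{\pphi_y}=e^{2\pi is(y+t)}\ip{g_y}{e_s\tau_t\pphi}.
\end{equation}
Consequently,
\[
\Big\langle\sum_{n\le N}c_nu_n,\ \pphi_y\Big\rangle=\ip{g_y}{F},
\qquad
F=\sum_{n\le N}\overline{c_n}\,e^{-2\pi is_n(y+t_n)}\,e_{s_n}\tau_{t_n}\pphi.
\]
By \eqref{eq:window} we have $\|F\|_p\le K\|f\|_p$. Since $|t_n|\le a$,
the function $F$ vanishes outside $J=[-a-R,a+R]$. Applying H\"older's
inequality and letting $N\to\infty$, we get
\[
|\ip{f}{\pphi_y}|\le K\|f\|_p\,\|g\|_{L^q(y+J)}.
\]

\subsubsection{Step 3: The contradiction}
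The last estimate holds for every $f\in L^p(\R)$. Hence, using $q\le p$
once more,
\[
\|\pphi\|_q=\|\pphi_y\|_q\le K\|g\|_{L^q(y+J)}
\le K|J|^{1/q-1/p}\,\|g\|_{L^p(y+J)}.
\]
The right hand side tends to zero as $y\to\infty$. So $\pphi=0$,
contrary to the choice of $R$.
\qed

\medskip

\emph{Remark}. The two devices in this proof are standard in
time--frequency analysis. Step 1 is the averaging that underlies the
minimality of Feichtinger's algebra \cite{Fei81}, and \eqref{eq:swap}
is the symmetry of the short-time Fourier transform in its two
arguments, see \cite{Gro01}. Unimodular factors produced by shifts are
also absorbed by unconditionality in \cite[Section 8]{LT26a} and in
\cite{LT26b}.

% =======================================

\end{document}
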